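\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{byproduct}{Byproduct}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\wri}{\mathrm{wr}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\title{The 2-braid group is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $2$-braid group of a Coxeter system is the monoidal category of Rouquier complexes and all morphisms between them. Rouquier posed the problem of presenting it by generators and relations. We show that in rank at least two it has no finite presentation, because it is not finitely generated.

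We then rule out two natural kinds of infinite generating families. For a finite irreducible Coxeter group, other than a dihedral group of order at least eight, the morphisms coming from proper parabolic subgroups together with finitely many others do not generate. If the Coxeter graph has an edge labelled $3$, the morphisms coming from finitely many finitely generated abelian subgroups do not generate the graded $2$-braid group. The proofs compare morphisms between Rouquier complexes with an action of the $3$-strand braid group on the real line.
\end{abstract}

\maketitle

\section{Introduction}

Braid groups act on many triangulated categories, such as the derived categories of category $\mathcal O$ and of sheaves on flag varieties. Rouquier \cite{Rou04} proposed to study the natural transformations between the functors of such an action along with the functors themselves. For a Coxeter system $(W,S)$ he attached a complex of Soergel bimodules to each element of the braid group $\Br$. These complexes form a monoidal category, the \emph{$2$-braid group}, which acts in the examples just mentioned.

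The problem of presenting this category by generators and relations is raised in the introduction of \cite{Rou04}. In \cite{Rou06} a simple presentation is expected, possibly for a related $2$-category involving subsets of $S$, and is linked to a vanishing formula that was later proved by Libedinsky--Williamson \cite{LW}. In this paper we show that the $2$-braid group has no finite presentation, and that the failure is not repaired by adding natural infinite families of generators.

\subsection{Generators for the 2-braid group}

Let $V$ be the underlying realization and $R=\mathbb C[V]$. We write $G_\beta$ for the Rouquier complex of $\beta\in\Br$, normalized so that its cohomology is a twisted copy of $R$ without shift. The \emph{graded $2$-braid group} has as morphisms all homotopy classes of chain maps
\[
f\colon G_\beta\to G_\gamma[i](j),\qquad i,j\in\mathbb Z .
\]
We call $\gamma\beta^{-1}$ the \emph{braid of $f$}. Let $\wri(\beta)$ be the exponent sum of $\beta$. For $\lambda\in\{1,2\}$, let $\cB^\lambda_W$ be the category of the complexes $G_\beta(-\lambda\,\wri(\beta))$ and morphisms of degree zero. Then $\cB_W^2$ is the category of \cite{Rou04}, and $\cB_W^1$ is the version in \cite{LW}.

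We use a deliberately generous notion of generation. A subset $X\subset\Br$ \emph{generates} a morphism if that morphism is a linear combination of composites of morphisms $\id\otimes f\otimes\id$, where each $f$, of any degree, either has its braid in $X\cup\{1\}$ or induces zero on cohomology. Thus polynomials and the canonical isomorphisms for the braid relations are always available. If any version of the $2$-braid group is finitely generated as a linear monoidal category, then a finite set $X$ generates all of its morphisms.

\begin{maintheorem}[Infinite generation]
Let $\lambda\in\{1,2\}$.
\begin{enumerate}
\item Suppose that $\dim V\geq2$. No finite set generates all morphisms of $\cB^\lambda_W$. In particular, neither $\cB^\lambda_W$ nor the graded $2$-braid group is finitely generated.
\item Let $W_K$, $K\subset S$, be finite and irreducible, with $m_{st}=3$ for some $s,t\in K$. Let $X$ be the union of a finite set and all parabolic subgroups $\Br_I$ with $|I|<|K|$. Then $X$ does not generate all morphisms of $\cB^\lambda_W$.
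\item Suppose that $m_{st}=3$ for some $s,t\in S$. Let $X$ be a finite union of finitely generated abelian subgroups of $\Br$. Then some quasi-isomorphism $R\to G_\gamma$ is not generated by $X$.
\end{enumerate}
\end{maintheorem}

All three parts apply to the symmetric groups $S_n$ with $n\geq3$. Part (2) with $K=S$ says that every such rank requires infinitely many new generators. Part (3) shows, for example, that it is not enough to add all morphisms between products of Jucys--Murphy braids.

\subsection{Outline of the proof and byproducts}

A morphism $R\to G_\beta(j)$ acts on cohomology by a polynomial. For a pure braid $\beta$, these polynomials form an ideal $J(\beta)$. An expression of the morphism in terms of generators gives simultaneous factorizations of the braid and of a polynomial. If the degree is bounded, only boundedly many factors are non-constant. In Section~\ref{sec:local} we show that $J$ behaves well under the retractions onto parabolic subgroups. This already gives part (1).

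For the other parts we need to control the constant factors. In Section~\ref{sec:three} we use the standard action of the $3$-strand braid group on $\mathbb R$ to prove:

\begin{byproduct}
A pure $3$-braid $\beta$ that admits a quasi-isomorphism $R\to G_\beta$ moves no point to the left. If $\beta$ moves some point far to the left, then all elements of $J(\beta)$ of small degree are divisible by every root.
\end{byproduct}

In Section~\ref{sec:parabolic} we apply this to all subgroups of type $A_2$ at once and deduce part (2). Section~\ref{sec:abelian} provides a converse for a large family of braids:

\begin{byproduct}
There is a fixed power $\Delta^{2d}$ of the full twist such that $R\to G_{\Delta^{2d}a}$ can be chosen to be a quasi-isomorphism for every alternating pure $3$-braid $a$ with vanishing linking numbers.
\end{byproduct}

Part (3) follows because a small perturbation of the action on $\mathbb R$ separates this family from products of the proposed generators.

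\subsection{Precursors and related work}

The existing presentations concern other categories. Elias--Williamson present the Hecke category \cite{EW16} and the $2$-group given by the braid relations \cite{EW17}. Elias--Krasner \cite{EK} construct a functor from braid cobordisms to Rouquier complexes. Maltoni gives a diagrammatic description of a dg enhancement of the $2$-braid group \cite{Mal22} and a spectral sequence for its morphism spaces \cite{Mal26}. These results are compatible with the Main Theorem: the presentations in \cite{EW16} and \cite{Mal22} use non-invertible objects or non-closed morphisms. For the same reason, we make no claim about enlargements of the $2$-braid group by non-invertible $1$-morphisms.

Several of our tools have close precursors. The retractions are due to Charney--Paris \cite{CP} and Blufstein--Paris \cite{BP}, and localization of bimodules goes back to Soergel \cite{Soe}. Lemma~\ref{lem:halftwist} and the map $\theta$ of Section~\ref{sec:abelian} are small cases of the structures studied by Elias--Hogancamp \cite{EH}. The grading $\delta$ is modelled on the $\delta$-grading in link homology, see \cite{Ras}. Theorem~\ref{thm:veer}(a) parallels the vanishing of Plamenevskaya's invariant on braids that are not right-veering \cite{Pla,BG}. Honda--Kazez--Mati\'c \cite{HKM} used rotation in the same action on $\mathbb R$ to restrict factorizations of right-veering $3$-braids.

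\medskip
\noindent\textbf{Notation.}
The set $S$ is finite and non-empty. The space $V$ is the complexification of a finite-dimensional real realization with linearly independent simple roots $\alpha_s\in V^*$ and $\langle\alpha_t,\alpha_s^\vee\rangle=-2\cos(\pi/m_{st})$. This includes the realization of \cite{Rou04} and the $\mathfrak{gl}_n$-realization of $S_n$. We put $V^*$ in degree $2$ and set $M(1)_i=M_{i+1}$. Tensor products over $R$ are often written as juxtaposition, and $\Hom^\bullet$ is the graded module of bimodule maps of all degrees.

The Artin generators are $\sigma_s$. The image of $\beta$ in $W$ is $\bar\beta$, the pure braid group is $P$, and $P_I=P\cap\Br_I$. The positive lift of $v\in W$ is $\sigma_v$.

\section{Rouquier complexes and their morphisms}

We fix normalizations and turn the question of generation into a question about factorizations of braids.

\subsection{Rouquier complexes}
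Let $B_s=R\otimes_{R^s}R(1)$ and
\[
G_s=\bigl(B_s(1)\to R(2)\bigr),\qquad G_s^{-1}=\bigl(R(-2)\to B_s(-1)\bigr),
\]
with $B_s$ in cohomological degree zero in both complexes. By \cite[\S3]{Rou04}, tensor products of these define complexes $G_\beta$, with canonical homotopy equivalences $G_\beta G_\gamma\simeq G_{\beta\gamma}$. The cohomology of $G_\beta$ is the twisted bimodule $R_{\bar\beta}$ in degree zero.

Since $W$ acts faithfully on $V$, a morphism $f\colon G_\beta\to G_\gamma[i](j)$ is zero on cohomology unless $i=0$ and its braid is pure. In that case it acts by left multiplication with a polynomial $h(f)$ of degree $j$. Otherwise we set $h(f)=0$. The map $h$ is multiplicative under composition. The K\"unneth formula gives
\begin{equation}\label{eq:whisker}
h(\id_{G_x}\otimes f\otimes\id_{G_y})=\bar x\bigl(h(f)\bigr).
\end{equation}

\subsection{The ideal of a pure braid}

\begin{definition}
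For $\beta\in P$, let $C(\beta)$ be the complex of $R$-modules obtained by applying $\Hom^\bullet(R,-)$ to $G_\beta$. Let $J(\beta)$ be the image of $h\colon H^0C(\beta)\to R$. We call $\beta$ \emph{effective} if $J(\beta)=R$, that is, if there is a quasi-isomorphism $R\to G_\beta$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\beta\in P$.
\begin{enumerate}
\item[(a)] We have $J(x\beta x^{-1})=\bar x\,J(\beta)$ for all $x\in\Br$.
\item[(b)] If $\beta$ is a positive braid, then $h\colon H^0C(\beta)\to R$ is an isomorphism.
\item[(c)] If $W_K$ is finite and $\beta\in P_K$, then $J(\beta)$ contains the product $\pi_K$ of the positive roots of $W_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:whisker}. In (b), the complex $G_\beta$ lies in non-negative degrees, so $H^0C(\beta)=\Hom^\bullet(R,H^0G_\beta)=R$.

For (c), let $N$ be the number of positive roots of $W_K$ and put $B=R\otimes_{R^{W_K}}R(N)$. We use two standard facts \cite{EMTW}. First, $G_s^{\pm1}B\simeq B$ for $s\in K$. Second, the Frobenius maps $\eta\colon R\to B(N)$ and $\mu\colon B\to R(N)$ compose to a non-zero multiple of $\pi_K$. Consider
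\[
R\xrightarrow{\ \eta\ }B(N)\simeq G_\beta B(N)\xrightarrow{\ \id\otimes\mu\ }G_\beta(2N).
\]
On cohomology the middle map is a degree zero automorphism of the cyclic bimodule $B$, hence a scalar. The composite therefore acts by a non-zero multiple of $\pi_K$.
\end{proof}

\begin{lemma}[Factorization]\label{lem:factor}
Suppose that $X$ generates $f\colon R\to G_\beta(j)$ and that $h(f)\neq0$. Then $h(f)$ is a linear combination of non-zero products $p_1\cdots p_l$ of degree $j$ with the following property. There is a factorization $\beta=\beta_1\cdots\beta_l$, where each $\beta_i$ is pure and conjugate to an element of $X\cup\{1\}$, and $p_i\in J(\beta_i)$ is homogeneous.
\end{lemma}

\begin{proof}
Write $f$ as a combination of composites of generators and discard those with $h=0$. Each step $G_\gamma\to G_{\gamma'}(j')$ of a remaining composite has a pure braid $\gamma'\gamma^{-1}$, which is conjugate to an element of $X\cup\{1\}$. Tensoring on the right with $G_\gamma^{-1}$ shows that its polynomial lies in $J(\gamma'\gamma^{-1})$. The product of these braids, last step first, is $\beta$.
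\end{proof}

\section{Localization}\label{sec:local}

We compare $J(\beta)$ with the ideals of braids of smaller rank.

\subsection{Retractions and linking numbers}
Consider a word $\sigma_{s_1}^{\epsilon_1}\cdots\sigma_{s_k}^{\epsilon_k}$ and put $w_i=s_1\cdots s_i$. We say that the $i$-th letter \emph{crosses} the reflection $w_{i-1}s_iw_{i-1}^{-1}$. For a pure braid $\beta$ and a positive root $\alpha$, the \emph{linking number} $\lk_\alpha(\beta)$ is half the signed number of letters crossing the reflection in $\alpha$. Each $\lk_\alpha$ is a homomorphism on $P$, and conjugation permutes these homomorphisms.

Fix $I\subset S$ and let $v_i$ be the minimal element of $W_Iw_i$. By Deodhar's lemma there are two cases.
\begin{itemize}
\item The $i$-th letter crosses a reflection outside $W_I$, and $v_i=v_{i-1}s_i$. We delete this letter.
\item The $i$-th letter crosses a reflection in $W_I$. Then $v_i=v_{i-1}$ and $t_i=v_is_iv_i^{-1}\in I$. We replace this letter by $\sigma_{t_i}^{\epsilon_i}$, which crosses the same reflection in the new word.
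\end{itemize}
By \cite[Proposition 2.3]{BP}, this defines a map $\rho_I\colon\Br\to\Br_I$ that is the identity on $\Br_I$ and restricts to a homomorphism $P\to P_I$. For $x\in\Br$ and $g\in P$, the recipe gives
\begin{equation}\label{eq:conj}
\rho_I(xgx^{-1})=\rho_I(x)\,g'\,\rho_I(x)^{-1},
\end{equation}
where $g'$ comes from the letters of $g$. In particular, $g'$ is no longer than $g$.

If $v$ is minimal in $W_Iv$, then no letter of $\sigma_v$ crosses a reflection in $W_I$. We set
\[
\rho_{I,v}(\beta)=\rho_I(\sigma_v\beta\sigma_v^{-1}).
\]
For example, $\rho_{\{s\},v}(\beta)=\sigma_s^{2\lk_\alpha(\beta)}$ with $\alpha=v^{-1}\alpha_s$.

\subsection{Completions}

\begin{lemma}[Completion]\label{lem:complete}
Let $y\in V$ have stabilizer $W_I$, let $v$ be minimal in $W_Iv$, and let $\beta\in P$. Then $v$ identifies the completion of $C(\beta)$ at $v^{-1}y$, up to homotopy equivalence, with the completion of $C(\rho_{I,v}\beta)$ at $y$. This identification respects $h$ up to a unit.
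\end{lemma}

\begin{proof}
For a bimodule $M$ that is finitely generated on both sides, let $M_{z,z'}$ be its completion at $(z,z')\in V\times V$. Then
\[
\widehat R_z\otimes_RM=\bigoplus_{z'}M_{z,z'},\qquad
(MM')_{z,z''}=\bigoplus_{z'}M_{z,z'}\otimes_{\widehat R_{z'}}M'_{z',z''}.
\]
By flatness, the completion of $\Hom^\bullet(R,M)$ at $z$ is $\Hom(\widehat R_z,M_{z,z})$.

If $sz\neq z$, then $\alpha_s$ is a unit at $z$. Hence $(G_s^{\pm1})_{z,z}$ is contractible, and the only other non-zero component is $(G_s^{\pm1})_{z,sz}\cong(R_s)_{z,sz}$. If $sz=z$, then $(G_s^{\pm1})_{z,z}$ is the only non-zero component starting at $z$.

Now read a word for $\beta$, starting with $v_0=v$. The reflection $s_i$ fixes $v_{i-1}^{-1}y$ exactly in the second case of the recipe above. In the first case, the completed factor $G_{s_i}^{\epsilon_i}$ changes $R_{v_{i-1}}$ into $R_{v_i}$. In the second case we use $R_{v_i}G_{s_i}^{\epsilon_i}\cong G_{t_i}^{\epsilon_i}R_{v_i}$. As $\beta$ is pure, the last $v_i$ equals $v$. We obtain
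\[
(R_vG_\beta)_{y,v^{-1}y}\simeq(G_{\rho_{I,v}\beta}R_v)_{y,v^{-1}y},
\]
and the lemma follows.
\end{proof}

If $W_I$ is finite, then $R=R_I\otimes R'$, where $R_I=\mathbb C[\alpha_s:s\in I]$ and $W_I$ acts trivially on $R'$. For $\gamma\in P_I$, the complex $G_\gamma$ and the ideal $J(\gamma)$ arise from their versions over $R_I$ by tensoring with $R'$.

\begin{corollary}\label{cor:local}
Let $\beta\in P$.
\begin{enumerate}
\item[(a)] If $W_I$ is finite and $v$ is minimal in $W_Iv$, then $vJ(\beta)\subset J(\rho_{I,v}\beta)$.
\item[(b)] If $\lk_\alpha(\beta)<0$, then $J(\beta)\subset\alpha R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $y$ with $\alpha_s(y)=0$ for $s\in I$ and $\alpha_s(y)>0$ for $s\notin I$. Its stabilizer is $W_I$, by Tits' theorem. The two ideals in (a) have the same completion at $y$, by Lemma~\ref{lem:complete}. The associated primes of $R/J(\rho_{I,v}\beta)$ are extended from homogeneous primes of $R_I$, so they all vanish at $y$. This quotient therefore embeds in its completion at $y$, which proves (a).

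By (a), it suffices to prove (b) for $\beta=\sigma_s^{-2k}$ with $k>0$. Here $G_\beta$ lies in non-positive degrees, and its degree zero term is a sum of shifts of $B_s$. Every composite $R\to B_s(j)\to R(j')$ is a multiple of $\alpha_s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
Let the elements of $X$ have length at most $L$. Take $k>L$, $s\in S$, and a linear form $\xi$ that is not proportional to $\alpha_s$. Put $\beta=\sigma_s^{-2k}$. By Lemma~\ref{lem:basic}(c) there is a morphism $f\colon R\to G_\beta(2\lambda k)$ with $h(f)=\alpha_s\xi^{\lambda k-1}$. It belongs to $\cB^\lambda_W$.

Suppose that $X$ generates $f$. Then one of the products in Lemma~\ref{lem:factor} is not divisible by $\alpha_s^2$. By Corollary~\ref{cor:local}(b), at most one of its factors $\beta_i$ has $\lk_{\alpha_s}(\beta_i)<0$. That linking number is at least $-L$. This contradicts $\lk_{\alpha_s}(\beta)=-k$.
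\end{proof}

\section{Three strands}\label{sec:three}

In this section $S=\{s,t\}$, $m_{st}=3$ and $R=\mathbb C[\alpha_s,\alpha_t]$. We write $\Br_3$ and $P_3$ for the two groups, $w_0=sts$ and $\Delta=\sigma_s\sigma_t\sigma_s$.

We use the following standard properties of the six indecomposable Soergel bimodules $B_x$, together with their images under $s\leftrightarrow t$; see \cite{Soe,EMTW}.
\begin{itemize}
\item We have $B_sB_t\cong B_{st}$ and $B_sB_{ts}\cong B_{w_0}\oplus B_s$. If $sx<x$, then $B_sB_x\cong B_x(1)\oplus B_x(-1)$. Similarly on the right.
\item The bimodule $B_s$ is self-dual, and $\Hom^\bullet(R,B_x)$ is free on one generator of degree $\ell(x)$.
\item We have $\Hom(B_x,B_y(j))=0$ if $j<0$, or if $j=0$ and $x\neq y$. Moreover $\Hom(B_x,B_x)=\mathbb C$.
\end{itemize}

\subsection{Estimates for Rouquier complexes}
To a term $B_x(j)$ in cohomological degree $i$ we assign
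\[
\delta=j-2i .
\]
If $sx<x$, then $G_s^{\pm1}B_x\simeq B_x$. If $sx>x$, then $G_s^{\pm1}B_x$ consists of a copy of $B_x$ with $\delta=0$ and a copy of $B_sB_x$ with $\delta=\pm1$. The same holds for $t$. Every bounded complex is an iterated cone of its terms, so bounds on $\delta$ can be checked one term at a time.

A word is \emph{$t$-nonpositive} if it uses only $\sigma_s^{\pm1}$ and $\sigma_t^{-1}$. It is \emph{alternating} if it uses only $\sigma_s$ and $\sigma_t^{-1}$, and both occur. Let $\cU$ be the class of complexes homotopy equivalent to one whose terms $B_x(j)$ have $x\neq1$ and
\[
\delta\leq0\ \text{ for }x\in\{s,st,w_0\},\qquad \delta\leq-1\ \text{ for }x\in\{t,ts\}.
\]

\begin{lemma}\label{lem:delta}
The following hold.
\begin{enumerate}
\item[(a)] If $a$ is $t$-nonpositive and $Y\in\cU$, then $G_aY\in\cU$.
\item[(b)] If $Y\in\cU$, then every morphism $B_s\to G_t^{-1}Y$ of degree zero is null-homotopic.
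\item[(c)] If $a$ is alternating and $\wri(a)=0$, then $G_a$ is an iterated extension of $R$ and of shifts of the $B_x$, $x\neq1$, with $\delta\geq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functors $G_s^{\pm1}$ create new terms only from $B_t$ and $B_{ts}$. These new terms are $B_{st}$ and $B_{w_0}\oplus B_s$, with $\delta\leq0$. The functor $G_t^{-1}$ creates new terms only from $B_s$ and $B_{st}$. These are $B_{ts}$ and $B_{w_0}\oplus B_t$, with $\delta\leq-1$.

(b) We may assume that $Y$ is a single shifted $B_x$. If $x\neq s$, then $G_t^{-1}Y$ has no term $B_s$, and all its terms have $\delta\leq0$. So there is no non-zero map from $B_s$. For $x=s$ it suffices to show that the differential
\[
\Hom^\bullet(B_s,B_s(-2))\to\Hom^\bullet(B_s,B_{ts}(-1))
\]
is bijective. It is injective because $B_s(-2)\to B_{ts}(-1)$ is injective. By self-duality of $B_s$, both sides are free on generators of degrees $2$ and $4$.

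(c) Start with $R$ and apply the letters of $a$ from right to left. There is always a single term $R$. It has $\delta=0$ and lies in the cohomological degree given by the current exponent sum. The other terms satisfy
\[
\delta\geq1\text{ for }B_s,\qquad \delta\geq0\text{ for }B_{st},B_{ts},\qquad \delta\geq-1\text{ for }B_t,B_{w_0}.
\]
Indeed, $G_s$ creates $B_s$, $B_{st}$ and $B_{w_0}\oplus B_s$ from $R$, $B_t$ and $B_{ts}$ respectively, raising $\delta$ by one. Likewise $G_t^{-1}$ creates $B_t$, $B_{ts}$ and $B_{w_0}\oplus B_t$ from $R$, $B_s$ and $B_{st}$, lowering $\delta$ by one.
\end{proof}

Let $\cZ$ be the class of complexes homotopy equivalent to a bounded complex of sums of shifts of $B_{w_0}$ in non-positive cohomological degrees. It is closed under extensions, under $[1]$, and under tensoring with any $G_\beta$.

\begin{lemma}[Full twists]\label{lem:halftwist}
For $x\in\{s,t,st,ts\}$ and $d\geq0$ there is a distinguished triangle
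\[
Z\to G_\Delta^{-2d}B_x\to B_x(-6d)[2d]\to Z[1]\qquad\text{with }Z\in\cZ .
\]
\end{lemma}

\begin{proof}
The complex $G_\Delta^{-1}B_s\simeq G_s^{-1}G_t^{-1}B_s$ is equivalent to a complex
\[
B_s(-2)\oplus B_{ts}(-3)\longrightarrow B_s(-2)\oplus B_{w_0}(-2)
\]
in degrees $-1$ and $0$. It has no cohomology in degree $-1$, and $\Hom(B_s,B_{w_0})=0$. So the component between the two copies of $B_s(-2)$ is invertible. Cancelling it gives $G_\Delta^{-1}B_s\simeq\bigl(B_{ts}(-3)\to B_{w_0}(-2)\bigr)$.

Tensoring on the right with $B_t$, and exchanging $s$ and $t$, we get triangles $Z\to G_\Delta^{-1}B_x\to B_{x'}(-3)[1]$ with $Z\in\cZ$. Here $x\mapsto x'$ is the involution $s\leftrightarrow ts$, $t\leftrightarrow st$. Iterate this $2d$ times, using the octahedral axiom.
\end{proof}

\subsection{The action on the line}
Let $T_c$ be translation by $c$. We compare increasing homeomorphisms of $\mathbb R$ that commute with $T_1$ pointwise. Inequalities can be multiplied. An inequality between $g$ and an integer translation is invariant under conjugation. If $g$ has a fixed point, then $T_{-1}\leq g\leq T_1$.

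Identify $\mathbb{RP}^1$ with $\mathbb R/\mathbb Z$ by the angle divided by $\pi$. Let $\phi(\sigma_s)$ and $\phi(\sigma_t)$ be the lifts with fixed points of
\[
\begin{pmatrix}1&0\\1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Both are $\geq\id$, and both sides of the braid relation give $T_{1/2}$. We obtain an action $\phi$ of $\Br_3$ with $\phi(\Delta^2)=T_1$.

An alternating word maps $[0,1/2]$ into its interior. It therefore moves $0$ strictly to the right, moves $1/2$ strictly to the left, and has a fixed point.

Murasugi's classification \cite{Mur} implies that every pure $3$-braid is conjugate in $\Br_3$ to
\begin{equation}\label{eq:mur}
\Delta^{2d}a,\qquad d\in\mathbb Z,\quad a\text{ alternating or an even power of }\sigma_s .
\end{equation}
In both cases $a$ is $t$-nonpositive and $\phi(a)$ has a fixed point.

\begin{theorem}[Veering Theorem]\label{thm:veer}
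Let $\beta\in P_3$.
\begin{enumerate}
\item[(a)] If $\beta$ is effective, then $\phi(\beta)\geq\id$.
\item[(b)] Let $p\in J(\beta)$ have degree $j$. If $\phi(\beta)\not\geq T_{-j/2-1}$, then $p$ is divisible by all three positive roots.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements are invariant under conjugation, so let $\beta=\Delta^{2d}a$ as in \eqref{eq:mur}.

(a) If $d\geq1$, or if $d=0$ and $a$ is a non-negative power of $\sigma_s$, then $\phi(\beta)\geq\id$. In all other cases, $\beta$ is conjugate to a $t$-nonpositive word that contains $\sigma_t^{-1}$, since $\Delta^{-2}=(\sigma_s^{-1}\sigma_t^{-1})^3$. Write this word as $\sigma_s^k\sigma_t^{-1}a'$.

If it were effective, tensoring the quasi-isomorphism with $B_s$ would give a non-zero morphism $B_s\to G_s^kG_t^{-1}G_{a'}B_s$. Cancel the invertible factor $G_s^k$, using $G_s^{-k}B_s\simeq B_s$. We obtain a non-zero morphism $B_s\to G_t^{-1}G_{a'}B_s$. This contradicts Lemma~\ref{lem:delta}(a) and (b).

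(b) Since $\phi(\beta)\geq T_{d-1}$, the hypothesis gives $2d+j\leq-2$. Choose $f\colon R\to G_\beta(j)$ with $h(f)=p$, and let $r\in\{s,t\}$. Lemma~\ref{lem:halftwist} provides a triangle
\[
Z\to G_\beta B_r(j)\to G_aB_r(6d+j)[-2d]\to Z[1]\qquad\text{with }Z\in\cZ .
\]
Both $B_s$ and $B_t(-1)$ lie in $\cU$. By Lemma~\ref{lem:delta}(a), the terms of the third object have $\delta\leq1+2d+j<0$. It thus receives no non-zero morphism from $B_r$, and $f\otimes\id_{B_r}$ factors through $Z$. Now pass to $H^0$. Since $Z$ lies in non-positive degrees, left multiplication by $p$ on $B_r$ factors through a sum of shifts of $B_{w_0}$.

Up to shift, $B_{w_0}$ is the coordinate ring of the union of the graphs $\Gamma_w\subset V\times V$ for $w\in W$, and $B_r$ is that of $\Gamma_1\cup\Gamma_r$. A bimodule map $B_r\to B_{w_0}$ sends $1\otimes1$ to a function annihilated by the ideal of $\Gamma_1\cup\Gamma_r$. This function vanishes on the other graphs. Its restriction to $\Gamma_1\cong V$ is therefore divisible by the two positive roots different from $\alpha_r$.

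A bimodule map $B_{w_0}\to B_r$ is restriction followed by multiplication with a function. Hence $p$ is divisible by these two roots. Taking $r=s$ and $r=t$ proves (b).
\end{proof}

\section{Parabolic subgroups do not generate}\label{sec:parabolic}

We return to a general Coxeter system and prove part (2). The idea is that each subgroup of type $A_2$ singles out one factor of a factorization, and that all these subgroups must single out the same factor.

\subsection{Subgroups of type $A_2$}
Let $K$ be as in part (2). By the classification of finite Coxeter groups, we can choose $s,t\in K$ with $m_{st}=3$ such that every element of $K$ commutes with $s$ or is joined to $s$ by a path of edges labelled $3$. In types $B$, $F$ and $H$, take for $s$ an end vertex that is not on the edge with larger label.

Consider the subgroups $A=v^{-1}W_Iv$, where $v\in W_K$ and $I\subset K$ is an edge labelled $3$. Form the bipartite graph whose vertices are these subgroups and the reflections of $W_K$, with edges given by containment. Let $\Omega$ be the connected component of $s$.

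\begin{lemma}\label{lem:graph}
The roots of the reflections in $\Omega$ span a space of dimension $|K|$. After deleting any one reflection from $\Omega$, its subgroups still lie in a single component.
\end{lemma}

\begin{proof}
Each element of $K$ belongs to $\Omega$ or commutes with $s$, so it fixes a vertex of $\Omega$. Hence $W_K$ preserves $\Omega$, and the first claim follows from irreducibility.

Reflections in a common subgroup $A$ are conjugate, so $W_K$ is transitive on the reflections in $\Omega$. It thus suffices to delete one convenient reflection. Fix a subgroup as base vertex, and delete a reflection at the largest distance $n$ from it. A subgroup at distance less than $n$ keeps its shortest path to the base. A subgroup at distance $n+1$ has three neighbours at distance $n$, and is connected to the base through either of the remaining ones.
\end{proof}

For each $A$ in $\Omega$ choose $I$ and $v$ with $v$ minimal in $W_Iv$. Put $\rho_A=\rho_{I,v}\colon P\to P_I\cong P_3$. Let $\Delta_K^2$ be the full twist of $\Br_K$.

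\begin{lemma}\label{lem:project}
Let $A$ be a subgroup in $\Omega$.
\begin{enumerate}
\item[(a)] We have $\rho_A(\Delta_K^2)=\Delta^2$.
\item[(b)] Let $g\in P_{I'}$ and $x\in\Br$. If $\bar xW_{I'}\bar x^{-1}$ does not contain $A$, then $\phi(\rho_A(xgx^{-1}))$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\rho_A$ sends $P_K$ onto $P_3$. So $\rho_A(\Delta_K^2)$ lies in the centre $\langle\Delta^2\rangle$ of $P_3$. Its exponent sum is $6$, because $\Delta_K^2$ crosses each reflection of $W_K$ twice.

(b) The group $A\cap\bar xW_{I'}\bar x^{-1}$ contains at most one reflection. Apply \eqref{eq:conj} with $\sigma_vx$ in place of $x$. All letters of the middle word $g'$ then cross the same reflection. Adjacent letters on different generators cross different reflections, so $g'$ is a power of one generator.
\end{proof}

\subsection{Proof of the Main Theorem, part (2)}
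Let $N$ be the number of positive roots of $W_K$. Let $L$ bound the lengths of the elements in the finite part of $X$. Put $D=\max(L,N+2)$ and choose $d>(N+1)D+1$. Set
\[
\beta=\Delta_K^{-2d}\sigma_s^{2k},
\]
where $k$ is chosen so that $-\lambda\,\wri(\beta)\in\{2N,2N+2\}$. By Lemma~\ref{lem:basic}(c), there is a morphism $f\colon R\to G_\beta(-\lambda\,\wri(\beta))$ with $h(f)\neq0$. It belongs to $\cB^\lambda_W$.

Suppose that $X$ generates $f$. Lemma~\ref{lem:factor} gives a factorization $\beta=\beta_1\cdots\beta_l$ and a non-zero product $p=p_1\cdots p_l$ of degree at most $2N+2$. At most $N+1$ of the $p_i$ are non-constant. If $\beta_i$ is not conjugate to $1$ or to an element of the finite part of $X$, fix an expression $\beta_i=xgx^{-1}$ with $g\in P_{I'}$ and $|I'|<|K|$. In that case put $Q_i=\bar xW_{I'}\bar x^{-1}$.

Let $A$ be a subgroup in $\Omega$. By Lemma~\ref{lem:project}, $\phi(\rho_A\beta)\leq T_{1-d}$. If $p_i$ is constant, then $\phi(\rho_A\beta_i)\geq\id$ by Corollary~\ref{cor:local}(a) and Theorem~\ref{thm:veer}(a). The choice of $d$ now forces an index $i=i(A)$ with
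\[
\phi(\rho_A\beta_i)\not\geq T_{-D}.
\]
This has two consequences.
\begin{enumerate}
\item[(i)] \emph{The group $Q_i$ is defined and contains $A$.} By \eqref{eq:conj}, a conjugate of a pure braid of length at most $L$ has image $\geq T_{-L}$. So $Q_i$ is defined, and Lemma~\ref{lem:project}(b) gives the containment.
\item[(ii)] \emph{The three roots of $A$ divide $p_i$.} By Corollary~\ref{cor:local}(a), $v(p_i)$ is an $R'$-linear combination of homogeneous elements of $J(\rho_A\beta_i)\cap R_I$ of degree at most $2N+2$. Theorem~\ref{thm:veer}(b) applies to each of them, since $D\geq N+2$.
\end{enumerate}

Every positive root $\alpha$ of $W_K$ divides $p$. For $\alpha=\alpha_s$ this follows from (ii). For the other roots it follows from $\lk_\alpha(\beta)=-d$ and Corollary~\ref{cor:local}(b). By the bound on the degree, there is at most one root whose square divides $p$.

If $A$ and $A'$ share the reflection of any other root, then (ii) implies $i(A)=i(A')$. By Lemma~\ref{lem:graph}, the index $i=i(A)$ is therefore the same for all $A$ in $\Omega$. By (i), the group $Q_i$ contains all reflections in $\Omega$. Their roots span a space of dimension $|K|$, whereas the roots of $Q_i$ span a space of smaller dimension. This is a contradiction. \qed

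\section{Abelian subgroups do not generate}\label{sec:abelian}

We first construct a large family of effective $3$-braids, and then show that it escapes every finite union of abelian subgroups.

\subsection{A family of quasi-isomorphisms}
In this subsection we use the setting of Section~\ref{sec:three}.

\begin{proposition}[Uniform effectivity]\label{prop:exist}
There is an integer $d_0\geq0$ such that $\Delta^{2d_0}a$ is effective for every alternating pure $3$-braid $a$ whose linking numbers all vanish.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(b) there is a quasi-isomorphism $\theta\colon R\to G_\Delta^2$. Its cone $E$ lies in degrees $\geq-1$. The map $\theta\otimes\id$ from $B_{w_0}$ to $G_\Delta^2B_{w_0}\simeq B_{w_0}$ is non-zero, hence invertible. So $EB_{w_0}\simeq0$. Applying $EG_\Delta^{2d}$ to the triangle of Lemma~\ref{lem:halftwist}, we get
\[
EG_\Delta^{2d}B_x\simeq EB_x(6d)[-2d]\qquad\text{for }x\in\{s,t,st,ts\},\ d\geq0 .
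\]
The shift on the right raises $\delta$ by $2d$. Choose $d_0$ so that all terms of these four complexes have $\delta\geq5$ when $d\geq d_0$.

Let $a$ be as in the statement and let $d\geq d_0$. By Lemma~\ref{lem:delta}(c), the complex $EG_\Delta^{2d}G_a$ is an iterated extension of $EG_\Delta^{2d}$ and of complexes with $\delta\geq4$. The former lies in degrees $\geq-1$. So $EG_\Delta^{2d}G_a$ is equivalent to a complex $Y$ for which $Y^{-2}$ is a sum of bimodules $B_x(j)$ with $j\geq0$.

Put $M=\Hom^\bullet(R,Y)$. This is a bounded complex of free $R$-modules, and $M^{-2}$ is generated in degrees at most $3$. Let $\mm=(\alpha_s,\alpha_t)$. The local cohomology of $R$ consists of $H^2_\mm(R)$, which lies in degrees at most $-4$. The hypercohomology $H^0_\mm(M)$ is thus a subquotient of $H^2_\mm(M^{-2})$, and it vanishes in internal degree zero.

Consider the exact sequence
\[
H^0C(\Delta^{2d}a)\xrightarrow{\ \theta\ }H^0C(\Delta^{2d+2}a)\longrightarrow H^0(M).
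\]
Both braids have non-negative linking numbers. Every non-zero point of $V$ has stabilizer of order at most two. By Lemmas~\ref{lem:complete} and~\ref{lem:basic}(b), the map $h$ is an isomorphism for both braids after completion at such a point. Hence the cokernel of $\theta$ is $\mm$-torsion, and it embeds in $H^0_\mm(H^0M)$.

At a point with trivial stabilizer, Lemma~\ref{lem:complete} shows that $M$ is acyclic. Thus $H^{-1}M$ is a torsion module, and $H^2_\mm(H^{-1}M)=0$. The spectral sequence $H^i_\mm(H^jM)\Rightarrow H^{i+j}_\mm(M)$ now shows that $H^0_\mm(M)\to H^0_\mm(H^0M)$ is onto.

It follows that $\theta$ is surjective in internal degree zero. So $\Delta^{2d}a$ is effective whenever $\Delta^{2d+2}a$ is. For large $d$ the braid $\Delta^{2d}a$ is positive, hence effective. Descending induction on $d$ completes the proof.
\end{proof}

\subsection{Proof of the Main Theorem, part (3)}
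Let $I=\{s,t\}$ with $m_{st}=3$, and identify $P_I$ with $P_3$. The alternating word
\[
b=\sigma_s\sigma_t^{-1}\sigma_s^3\sigma_t^{-1}\sigma_s\sigma_t^{-1}
\]
is pure. Its linking number is $1$ for $\alpha_t$ and $0$ for the other two roots. By Proposition~\ref{prop:exist}, the braids
\[
\gamma_n=\Delta^{2d_0}\sigma_t^{-2n}b^n,\qquad n\geq1,
\]
are effective. Their three linking numbers equal $d_0$.

Suppose that $X$ generates a quasi-isomorphism $R\to G_{\gamma_n}$ for every $n$. Apply Lemma~\ref{lem:factor}, followed by $\rho_I$ and Corollary~\ref{cor:local}(a). We obtain factorizations
\[
\gamma_n=\beta_1\cdots\beta_l
\]
into effective pure $3$-braids. Each factor lies in a group $\rho_I(x(\Lambda\cap P)x^{-1})$, where $\Lambda$ is one of the given abelian subgroups and $x\in\Br$.

\smallskip
\emph{Step 1: finitely many subgroups.}
Each $\Lambda\cap P$ is finitely generated. By \eqref{eq:conj}, the groups above are conjugate in $\Br_3$ to groups generated by words of bounded length. So they fall into finitely many conjugacy classes under $\Br_3$, and hence under its finite index subgroup $P_3$.

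The group $P_3$ is the direct product of $\langle\Delta^2\rangle$ and the free group on $\sigma_s^2$ and $\sigma_t^2$. Every abelian subgroup therefore lies in a group $\langle\Delta^2,c\rangle$. By \eqref{eq:mur}, we may take $c$ to be conjugate in $\Br_3$ to an alternating word or to a power of $\sigma_s$. We call $c$ \emph{hyperbolic} or \emph{parabolic} accordingly. In summary, each $\beta_i$ is conjugate in $P_3$ to some $\Delta^{2k}c^j$, where $c$ belongs to a finite set that does not depend on $n$.

\smallskip
\emph{Step 2: perturbing the action.}
For $\varepsilon>0$, define an action $\phi_\varepsilon$ of $P_3$ by
\[
\phi_\varepsilon(\Delta^2)=T_1,\qquad
\phi_\varepsilon(\sigma_s^2)=\phi(\sigma_s^2),\qquad
\phi_\varepsilon(\sigma_t^2)=T_\varepsilon\,\phi(\sigma_t^2).
\]
Under $\phi$, the braid $b$ and each hyperbolic $c$ move one point strictly to the left and another strictly to the right. This remains true under $\phi_\varepsilon$ for small $\varepsilon$. Fix such an $\varepsilon$. Then $\phi_\varepsilon(b)$ and these $\phi_\varepsilon(c)$ have fixed points. Since $\phi_\varepsilon(\sigma_t^{-2})\leq T_{-\varepsilon}$, we obtain
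\begin{equation}\label{eq:upper}
\phi_\varepsilon(\gamma_n)\leq T_{d_0+1-n\varepsilon}.
\end{equation}

\smallskip
\emph{Step 3: a lower bound.}
Suppose that $\beta_i\neq1$ is conjugate to $\Delta^{2k}c^j$ with $c$ hyperbolic. If $j\neq0$, then $\phi(c^j)$ moves some point strictly to the left. So Theorem~\ref{thm:veer}(a) gives $k\geq1$, whatever the value of $j$. As $\phi_\varepsilon(c)$ has a fixed point, $\phi_\varepsilon(\beta_i)\geq\id$.

Every other non-trivial factor is conjugate in $\Br_3$ to some $\Delta^{2k}\sigma_s^{2j}$, whose linking numbers are $k+j$, $k$ and $k$. By Corollary~\ref{cor:local}(b), all factors have non-negative linking numbers. For each root these add up to $d_0$. Hence there are at most $3d_0$ non-trivial factors of this kind, and they lie in finitely many conjugacy classes of $P_3$, independently of $n$. So there is an integer $e\geq0$, independent of $n$, such that each of them satisfies $\phi_\varepsilon(\beta_i)\geq T_{-e}$.

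Multiplying these inequalities gives $\phi_\varepsilon(\gamma_n)\geq T_{-3d_0e}$. For large $n$ this contradicts \eqref{eq:upper}. \qed

\begin{remark}
Part (1) covers all Coxeter systems of rank at least two. Among finite irreducible groups of rank at least two, parts (2) and (3) omit only the dihedral groups with $m_{st}\geq4$, and we leave these cases open. The quasi-isomorphisms in part (3) are morphisms of the graded $2$-braid group; we do not claim that they lie in $\cB^\lambda_W$.
\end{remark}

\end{document}
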